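\documentclass{article}
\usepackage[numbers, sort&compress]{natbib}
\usepackage{fullpage}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bT}{\bm{T}}
\newcommand{\cI}{\mathcal{I}}

\title{Fair and Efficient Allocation of Indivisible Goods under Utility Caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to agents with budget-additive valuations, that is, additive valuations truncated at a cap. The question is whether some allocation is always both Pareto optimal and envy-free up to one good (EF1). Without caps, maximizing Nash welfare yields such an allocation, whereas for general submodular valuations, counterexamples were found recently. We settle the budget-additive case in the negative, and in a strong form: for every $k$, there is an instance with five agents in which no Pareto optimal allocation is envy-free up to $k$ goods. Deciding whether a desired allocation exists is NP-hard for six agents. On the positive side, EF1 and Pareto optimality are compatible for two agents and for restricted additive weights. For arbitrary instances, there is a Pareto optimal allocation in which any envy disappears when one good is transferred, rather than removed.
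\end{abstract}

\section{Introduction}
Dividing indivisible goods both fairly and efficiently is a central task in algorithmic economics.
It arises when heirs split an estate, when a food bank distributes donations, and when a laboratory shares out equipment.
The input consists of agents, goods, and a valuation of each agent over bundles of goods.
We look for an allocation that wastes no value and leaves no agent with a serious complaint against another.

The usual efficiency requirement is \emph{Pareto optimality}: any change that benefits one agent must harm another.
The usual fairness requirement is \emph{envy-freeness up to one good} (EF1)~\cite{LMMS2004,Budish2011}: an agent may prefer another bundle to her own, but not after a suitable good is removed from that bundle.
Allowing $k$ removals gives the weaker notion EF$k$.
For additive valuations, Caragiannis et al.~\cite{CKMPSW2019} proved that an allocation of maximum Nash welfare is both EF1 and Pareto optimal.
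Whether the two properties are compatible for submodular valuations was open for a decade, until Mackenzie and Suzuki~\cite{MS2026} and Chandramouleeswaran and Nimbhorkar~\cite{CN2026} gave counterexamples.

These counterexamples leave room for positive results in structured subclasses.
Among the simplest departures from additivity is satiation.
A shelter gains nothing from more food than it can serve, and an advertiser gains nothing from more slots than her budget covers.
Such agents have \emph{budget-additive} valuations~\cite{LLN2006}: the value of a bundle is the sum of the weights of its goods or a fixed cap, whichever is smaller.
A cap never reverses the ranking of two bundles and only creates ties at the top.
In particular, an allocation that is EF1 for the weights remains EF1 under any caps.
Moreover, the market methods developed for additive valuations have been extended to this class~\cite{BGHM2019,GHM2018,CCGGHM2022}.
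One may therefore expect the theorem of Caragiannis et al.\ to extend as well.
To our knowledge, this has been neither proved nor refuted.

We show that the theorem does not extend, even if any fixed number of goods may be removed.
We also describe settings in which it does extend, and a modification of EF1 that is always compatible with Pareto optimality.

\subsection{Our contributions}
Our main result is that, for every positive integer $k$,
\begin{itemize}
    \item there is a budget-additive instance with $5$ agents and $O(k^2)$ goods in which no allocation is both EF$k$ and Pareto optimal (Theorem~\ref{thm:main}), and
    \item deciding whether such an allocation exists is NP-hard for $6$ agents (Theorem~\ref{thm:hard}).
\end{itemize}
In the other direction, an EF1 and Pareto optimal allocation exists whenever there are
\begin{itemize}
    \item $2$ agents with arbitrary weights and caps (Theorem~\ref{thm:two}), or
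    \item any number of agents with restricted additive weights and arbitrary caps (Theorem~\ref{thm:restricted}).
\end{itemize}
In the first setting, the allocation can be found in pseudo-polynomial time (Theorem~\ref{thm:alg}).
In addition, every instance has a Pareto optimal allocation that is envy-free up to the transfer of one good (Theorem~\ref{thm:transfer}).
Thus, one transfer achieves what no bounded number of removals can.
Table~\ref{tab:results} summarizes the existence results.
We do not know whether a counterexample exists with three or four agents.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & EF1 & EF$k$ for a fixed $k$ & one transfer\\
\midrule
$2$ agents & yes (Theorem~\ref{thm:two}) & yes & yes\\
$3$ or $4$ agents & open & open & yes\\
$5$ or more agents & no & no (Theorem~\ref{thm:main}) & yes (Theorem~\ref{thm:transfer})\\
restricted additive weights & yes (Theorem~\ref{thm:restricted}) & yes & yes\\
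\bottomrule
\end{tabular}
\caption{Whether every budget-additive instance has a Pareto optimal allocation with the given fairness property.}\label{tab:results}
\end{table}

\subsection{Related work}
For additive valuations, Barman et al.~\cite{BKV2018} computed an EF1 and Pareto optimal allocation in pseudo-polynomial time.
Existence is also known for matroid rank valuations~\cite{BCIZ2021} and for additive valuations when the bundles must have balanced sizes~\cite{CSV2026}.
For subadditive valuations, EF1 is compatible with half of the optimal Nash welfare~\cite{BS2024}.

The results closest to ours are the submodular counterexamples of \cite{MS2026,CN2026}.
Budget-additive valuations form a small subclass of submodular valuations, so Theorem~\ref{thm:main} strengthens the nonexistence statement in terms of the valuation class.
Budget-additive valuations are also cancelable in the sense of Berger et al.~\cite{BCFF2022}, who extended several existence results on envy-freeness up to any good from additive to nice cancelable valuations.
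Theorem~\ref{thm:main} rules out an analogous extension for EF1 and Pareto optimality.

Utility caps were studied in markets for divisible goods by Bei et al.~\cite{BGHM2019}.
For indivisible goods, Garg et al.~\cite{GHM2018} approximated the maximum Nash welfare under budget-additive valuations within a constant factor.
Chaudhury et al.~\cite{CCGGHM2022} improved the factor and treated the larger class of capped separable concave valuations, to which our impossibility result also applies.

Two of our positive results adapt known arguments.
Theorem~\ref{thm:restricted} uses a leximin transfer argument, as in \cite{PR2020,BCIZ2021,MS2026}, and Theorem~\ref{thm:transfer} uses the exchange argument of Caragiannis et al.~\cite{CKMPSW2019}.

\section{Model}\label{sec:model}
An instance is a tuple $(N,E,(w_i,c_i)_{i\in N})$ with a set of agents $N=\{1,\dots,n\}$ and a finite set of goods $E$.
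Agent $i$ has a \emph{weight} $w_i(e)\ge 0$ for each good $e$ and a \emph{cap} $c_i\in(0,\infty]$.
Writing $w_i(S)=\sum_{e\in S}w_i(e)$, her valuation is
\[
v_i(S)=\min\{w_i(S),\,c_i\}\qquad(S\subseteq E).
\]
An infinite cap is only a convenience, since it can be replaced by any number exceeding $w_i(E)$.
We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ to $S+e$ and $S-e$.

An \emph{allocation} $\bA=(A_1,\dots,A_n)$ consists of pairwise disjoint subsets of $E$.
It is \emph{complete} if their union is $E$.
The \emph{utility} of agent $i$ is $v_i(A_i)$, and she is \emph{satiated} if $v_i(A_i)=c_i$.
Our negative results hold even if incomplete allocations are admitted, and our positive results provide complete allocations.

\subsection{Desirable properties}
\begin{definition}[Pareto optimality]
An allocation $\bB$ \emph{dominates} $\bA$ if $v_i(B_i)\ge v_i(A_i)$ for all $i\in N$, with at least one strict inequality.
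An allocation is \emph{Pareto optimal} if no allocation dominates it.
\end{definition}

\begin{definition}[EF$k$]
For an integer $k\ge 0$, an allocation $\bA$ is \emph{envy-free up to $k$ goods} (EF$k$) if, for all $i,j\in N$, some $S\subseteq A_j$ with $|S|\le k$ satisfies $v_i(A_i)\ge v_i(A_j\setminus S)$.
An EF$0$ allocation is called \emph{envy-free}.
\end{definition}
We say that $i$ \emph{strongly envies} $j$ if the pair $(i,j)$ violates the condition for $k=1$.

\begin{definition}[envy-freeness up to one transfer]
An allocation $\bA$ is \emph{envy-free up to one transfer} if, whenever $v_i(A_i)<v_i(A_j)$, some $e\in A_j$ satisfies $v_i(A_i+e)\ge v_i(A_j-e)$.
\end{definition}

There are two obvious ways to reuse the theory for additive valuations: ignore the caps, or maximize the \emph{Nash welfare} $\prod_{i\in N}v_i(A_i)$ with the caps in place.
The first loses efficiency and the second loses fairness.

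\begin{example}[ignoring the caps is not Pareto optimal]
Suppose that two agents give weight $1$ to each of four goods, and let $c_1=1$ and $c_2=\infty$.
A complete allocation that is EF1 for the weights gives two goods to each agent.
Under the caps, it is dominated by moving one good from agent $1$ to agent $2$.
\end{example}

\begin{example}[maximum Nash welfare is not EF1]\label{ex:mnw}
Let $N=\{1,2\}$, $E=\{e_1,e_2,e_3\}$, $w_1=(3,4,4)$, $c_1=4$, $w_2=(0,1,1)$, and $c_2=\infty$.
The allocation $(\{e_1\},\{e_2,e_3\})$ has Nash welfare $6$, and every other allocation has Nash welfare at most $4$.
In this allocation, agent $1$ strongly envies agent $2$.
\end{example}

\section{Related Properties of Budget-Additive Valuations}
A satiated agent envies nobody.
The next two lemmas record what envy, and its absence, mean for an agent who is not satiated.

\begin{lemma}\label{lem:envy}
Suppose that $i$ strongly envies $j$ in $\bA$, and let $S=\{e\in A_j : w_i(e)>0\}$.
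\begin{itemize}
\item[(a)] We have $v_i(A_i)=w_i(A_i)<c_i$ and $|S|\ge 2$. For every $e\in S$, both $v_i(A_i+e)$ and $v_i(A_j-e)$ exceed $v_i(A_i)$.
\item[(b)] If $\bA$ is Pareto optimal, then every $e\in S$ satisfies $w_j(e)>0$ and $v_j(A_j-e)=w_j(A_j-e)<v_j(A_j)$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $v_i(A_i)<v_i(A_j)\le c_i$, agent $i$ is not satiated, and any good of $S$ raises her utility.
The remaining claims of (a) follow from the definition of strong envy.
If $\bA$ is Pareto optimal, then moving $e\in S$ from $j$ to $i$ must harm $j$.
Hence $v_j(A_j-e)<v_j(A_j)\le c_j$, which gives (b).
\end{proof}

\begin{lemma}\label{lem:unsatiated}
Let $\bA$ be an EF$k$ allocation in which agent $i$ is not satiated, and let $F\subseteq E$ and $\omega\ge 0$ satisfy $w_i(e)\le\omega$ for all $e\in F$.
Then $w_i(A_j\cap F)<c_i+k\omega$ for every $j\in N$.
\end{lemma}
\begin{proof}
Take $S\subseteq A_j$ with $|S|\le k$ and $v_i(A_j\setminus S)\le v_i(A_i)<c_i$.
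Then $w_i(A_j\setminus S)<c_i$ and $w_i(S\cap F)\le k\omega$.
\end{proof}

\section{Tractability Results}
We begin with the cases in which fairness and efficiency can be attained together.

\subsection{Two agents}
By Example~\ref{ex:mnw}, Nash welfare may select the wrong point of the Pareto frontier.
We instead walk along the frontier until agent $1$ stops strongly envying agent $2$.
A \emph{frontier list} is a list that contains exactly one complete allocation for each utility vector attained by a Pareto optimal allocation.
Such a list exists because handing out unallocated goods lowers no utility.

\begin{theorem}\label{thm:two}
For two agents, every frontier list contains an EF1 allocation.
In particular, an EF1 and Pareto optimal allocation exists.
\end{theorem}
\begin{proof}
Sort the list so that the utility of agent $1$ strictly increases and that of agent $2$ strictly decreases.
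Suppose that no allocation in the list is EF1.
In the first allocation, agent $2$ has utility $v_2(E)$ and envies nobody, so agent $1$ strongly envies agent $2$.
In the last one, agent $1$ has utility $v_1(E)$ and envies nobody.
Hence there is an allocation $\bA$, immediately followed by an allocation $\bB$, such that agent $1$ strongly envies agent $2$ in $\bA$ but not in $\bB$.
Then agent $2$ strongly envies agent $1$ in $\bB$.

Let $\alpha=v_1(A_1)$ and $\beta=v_2(B_2)$.
No allocation gives more than $\alpha$ to agent $1$ and more than $\beta$ to agent $2$.
Otherwise some member of the list would do so as well, and it would lie strictly between $\bA$ and $\bB$.

By Lemma~\ref{lem:envy}(a) applied to $\bB$, we have $w_2(B_2)=\beta<c_2$ and $w_2(B_1)>\beta$. Thus $w_2(E)>2\beta$.
By the same lemma applied to $\bA$, there is a good $e\in A_2$ such that agent $1$ values both $A_1+e$ and $A_2-e$ above $\alpha$.
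These two sets partition $E$, so agent $2$ values one of them above $\beta$.
Giving that set to agent $2$ and the other to agent $1$ contradicts the previous paragraph.
\end{proof}

\subsection{Restricted additive weights}
The weights are \emph{restricted additive} if each good $e$ has a number $p(e)$ such that $w_i(e)\in\{0,p(e)\}$ for all $i\in N$.
This covers identical weights and binary weights.
The caps may differ between agents.

\begin{theorem}\label{thm:restricted}
If the weights are restricted additive, then an EF1 and Pareto optimal allocation exists.
\end{theorem}
\begin{proof}
Let $\bA$ be a complete allocation whose utility vector, sorted in nondecreasing order, is lexicographically maximum.
It is Pareto optimal.
Suppose that $i$ strongly envies $j$, and take $S$ as in Lemma~\ref{lem:envy} and any $e\in S$.
By Lemma~\ref{lem:envy}(b), the weights $w_i$ and $w_j$ agree on $S$, and
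\[
v_j(A_j-e)=w_j(A_j-e)\ge w_i(A_j-e)>v_i(A_i).
\]
After $e$ is moved from $j$ to $i$, both agents have utility above $v_i(A_i)$.
This increases the sorted vector lexicographically, a contradiction.
\end{proof}

\subsection{Arbitrary instances with one transfer}
In Example~\ref{ex:mnw}, the envious agent is one good away from her cap.
This is the only way in which maximum Nash welfare can violate EF1.

\begin{theorem}\label{thm:transfer}
Every instance has a Pareto optimal allocation $\bA$ such that, whenever $i$ strongly envies $j$, some $e\in A_j$ satisfies $v_i(A_i+e)=c_i$.
In particular, $\bA$ is envy-free up to one transfer.
\end{theorem}
\begin{proof}
Choose a complete allocation $\bA$ that maximizes the number of agents with positive utility and, subject to this, the product of the positive utilities.
It is Pareto optimal.
Suppose that $i$ strongly envies $j$ and that $w_i(A_i+e)<c_i$ for all $e\in A_j$.
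Take $S$ as in Lemma~\ref{lem:envy}, and let $e\in S$ minimize $w_j(e)/w_i(e)$.
Since $|S|\ge 2$, Lemma~\ref{lem:envy}(b) shows that $j$ keeps a positive utility if $e$ is moved to $i$.
The choice of $\bA$ therefore implies $v_i(A_i)>0$.

By the choice of $e$, we have $w_j(e)/w_i(e)\le w_j(S)/w_i(S)\le w_j(A_j)/w_i(A_j)$.
Strong envy gives $w_i(A_j)>w_i(A_i)+w_i(e)$.
Consequently,
\[
\frac{v_j(A_j-e)}{v_j(A_j)}
\ge 1-\frac{w_j(e)}{w_j(A_j)}
\ge 1-\frac{w_i(e)}{w_i(A_j)}
> \frac{w_i(A_i)}{w_i(A_i)+w_i(e)}
=\frac{v_i(A_i)}{v_i(A_i+e)}.
\]
Moving $e$ from $j$ to $i$ thus increases the product, a contradiction.
\end{proof}

\section{Impossibility Results}
We now turn to the main theorem.

\begin{theorem}\label{thm:main}
For all integers $k\ge 1$ and $n\ge 5$, there is an instance with $n$ agents and $O(k^2)$ goods in which no allocation is both EF$k$ and Pareto optimal.
\end{theorem}

The proof of Theorem~\ref{thm:two} relies on the fact that neighboring points of the frontier divide the same set of goods.
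We destroy this property with three auxiliary agents, whose caps are so low that fairness and efficiency force them to be satiated.
There are two economical ways to satiate them, which leave different sets of goods for agents $1$ and $2$.
If agent $1$ is satiated as well, efficiency requires the first way, and agent $2$ envies her by more than $k$ goods.
If she is not, then every EF$k$ division is dominated by one that uses the second way.

\subsection{An instance with five agents}\label{subsec:instance}
Fix $k\ge 1$ and set
\[
\gamma=12k,\qquad R=4k\gamma=48k^2,\qquad M=9R,\qquad s=5R+2k.
\]
The instance $\cI_k$ has agents $1,\dots,5$, three \emph{special} goods $a,b,d$, and a set $F=X\cup Y\cup Z$ of \emph{ordinary} goods, where $X,Y,Z$ are disjoint and
\[
|X|=5R,\qquad |Y|=10R-2k,\qquad |Z|=8R,\qquad |F|=23R-2k.
\]
The weights of single goods and the caps are as follows:
\[
\begin{array}{c|ccc|ccc|c}
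\text{agent } i & e\in X & e\in Y & e\in Z & a & b & d & c_i\\ \hline
1 & M & M+1 & M & (s+1)M-1 & 0 & 0 & M(M+1)\\
2 & \gamma & \gamma+1 & \gamma+1 & 0 & 0 & 0 & \infty\\
3 & 4 & 5 & 4 & c_3 & 0 & 30k & 25R+15k\\
4 & 4 & 5 & 4 & 0 & c_4 & 0 & 25R+5k\\
5 & 1 & 1 & 1 & 0 & c_5 & 6k & 5R+6k
\end{array}
\]

We will compare an arbitrary allocation with the following ones.

\paragraph{The allocation $\bP$.}
Agent $3$ receives $a$, agent $4$ receives $b$, and agent $5$ receives $d$ and all of $X$.
Agent $1$ receives $M$ goods of $Y$.
Agent $2$ receives the remaining $M-2k$ goods, all of which belong to $Y\cup Z$.
Agents $1,3,4,5$ are satiated, and
\begin{equation}\label{eq:P}
v_2(P_2)=(\gamma+1)(M-2k).
\end{equation}

\paragraph{The allocations $\bT^j$ for $j=s,s+1,\dots,M$.}
Agent $3$ receives $d$ and $5R-3k$ goods of $Y$, agent $4$ receives the other $5R+k$ goods of $Y$, and agent $5$ receives $b$.
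Agent $1$ receives $a$ and $j-s$ goods of $X$, which is possible because $M-s\le|X|$.
Agent $2$ receives the remaining $2M+2k-j$ goods, which include all of $Z$.
Agents $3,4,5$ are satiated, and
\begin{equation}\label{eq:T}
v_1(T^j_1)=(j+1)M-1,\qquad v_2(T^j_2)=L(j),
\end{equation}
where $L$ is the decreasing function
\[
L(t)=\gamma(2M+2k-t)+8R.
\]
Since $R=4k\gamma$ and $M=9R$, we have
\begin{equation}\label{eq:gap}
L(M)-v_2(P_2)=4k\gamma+8R-M+2k=2k.
\end{equation}
Thus $\bT^M$ is slightly better than $\bP$ for agent $2$, but it leaves agent $1$ exactly one unit below her cap.

\subsection{Nonexistence of a fair and efficient allocation}
We first show that the auxiliary agents must reach their caps.

\begin{lemma}\label{lem:forced}
In every EF$k$ and Pareto optimal allocation of $\cI_k$, agents $3$, $4$, and $5$ are satiated.
\end{lemma}
\begin{proof}
Agent $2$ gains from every ordinary good, so all ordinary goods are allocated.
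We claim that agent $4$ or agent $5$ holds none of them.
Suppose that both hold some.
Let $i=5$ if agent $5$ holds $b$, and let $i=4$ otherwise.
Give $b$ to agent $i$, and give her ordinary goods to agent $2$.
Agent $i$ is now satiated, agent $2$ gains, and nobody loses because $b$ is worthless to agents $1,2,3$.
This contradicts Pareto optimality.
Hence $F$ is covered by four bundles.

If agent $i\in\{3,4\}$ is not satiated, then Lemma~\ref{lem:unsatiated} with $\omega=5$ gives
\[
102R-10k=w_i(F)<4(c_i+5k)\le 100R+80k,
\]
that is, $R<45k$.
If agent $5$ is not satiated, then the same lemma with $\omega=1$ gives
\[
23R-2k=w_5(F)<4(c_5+k)=20R+28k,
\]
that is, $R<10k$.
Both conclusions contradict $R=48k^2$.
\end{proof}

For an allocation $\bA$, we measure the bundles of agents $1$ and $2$ by
\[
\lambda=|A_1\cap F|+s\,|A_1\cap\{a\}|,\qquad \mu=|A_2\cap F|.
\]
In words, we count ordinary goods, and $a$ counts as $s$ goods when agent $1$ holds it.
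With this notation,
\begin{equation}\label{eq:w1}
w_1(A_1)=\lambda M+|A_1\cap Y|+(M-1)\,|A_1\cap\{a\}|
\qquad\text{and}\qquad
v_2(A_2)\le(\gamma+1)\mu.
\end{equation}

\begin{lemma}\label{lem:agent1}
Every allocation $\bA$ of $\cI_k$ has the following properties.
\begin{itemize}
\item[(a)] If $\lambda\le M-1$, then $w_1(A_1)\le c_1-3$.
\item[(b)] If agent $1$ is not satiated, then $\lfloor v_1(A_1)/M\rfloor\le\lambda+1$. If in addition $a\notin A_1$, then $\lfloor v_1(A_1)/M\rfloor=\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda\le M-1$.
If $a\notin A_1$, then $w_1(A_1)\le(M-1)(M+1)=c_1-M-1$.
If $a\in A_1$, then $|A_1\cap Y|\le M-1-s$, and \eqref{eq:w1} gives $w_1(A_1)\le c_1-s-2$.
This proves (a).
If agent $1$ is not satiated, then $v_1(A_1)=w_1(A_1)$ and $|A_1\cap Y|<M$, so (b) follows from \eqref{eq:w1}.
\end{proof}

The next lemma bounds what the auxiliary agents leave for the other two.

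\begin{lemma}\label{lem:cases}
Let $\bA$ be an allocation of $\cI_k$ in which agents $3$, $4$, and $5$ are satiated.
Then one of the following holds.
\begin{itemize}
\item[(i)] $\lambda+\mu\le 2M-2k$ and $a\notin A_1$.
\item[(ii)] $\lambda+\mu\le 2M-2k-1$.
\item[(iii)] For some integer $\rho\ge 0$,
\[
\lambda+\mu\le 2M+2k-\rho,\qquad |A_1\cap Y|\le 4\rho,\qquad v_2(A_2)\le\gamma\mu+8R+4\rho.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $a\in A_3$.
At least one of agents $4$ and $5$ does not hold $b$.
To be satiated, she needs at least $5R$ ordinary goods.
Hence $\lambda+\mu\le|F|-5R=2M-2k$, and (i) holds.

Suppose next that $a\notin A_3$ and $b\notin A_5$.
Agent $3$ needs at least $5R-3k$ ordinary goods if she holds $d$, and at least $5R+3k$ otherwise.
Agent $5$ needs at least $5R$ ordinary goods if she holds $d$, and at least $5R+6k$ otherwise.
Only one of them can hold $d$, so together they hold at least $10R+3k$ ordinary goods.
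Hence $\lambda+\mu\le|F|+s-(10R+3k)=2M-3k$, and (ii) holds.

Finally, suppose that $a\notin A_3$ and $b\in A_5$.
Then
\[
w_3(A_3\cap F)+w_4(A_4\cap F)\ge(c_3-30k)+c_4=5|Y|.
\]
Let $r=|Y\setminus(A_3\cup A_4)|$ and $\rho=\lceil r/4\rceil$.
By the displayed inequality, agents $3$ and $4$ together hold at least $\lceil 5r/4\rceil=r+\rho$ goods of $X\cup Z$, and thus at least $|Y|+\rho$ ordinary goods.
Hence
\[
\lambda+\mu\le|F|+s-|Y|-\rho=2M+2k-\rho.
\]
Each of agents $1$ and $2$ holds at most $r\le 4\rho$ goods of $Y$.
Since $v_2(A_2)=\gamma\mu+|A_2\cap(Y\cup Z)|$, we obtain (iii).
\end{proof}

Combining the first and third inequalities in (iii) gives
\begin{equation}\label{eq:iii}
v_2(A_2)\le L(\lambda)-(\gamma-4)\rho.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat $n=5$.
Assume that $\bA$ is an EF$k$ and Pareto optimal allocation of $\cI_k$.
By Lemma~\ref{lem:forced}, agents $3,4,5$ are satiated, so one of the alternatives (i)--(iii) of Lemma~\ref{lem:cases} holds.

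\medskip
\noindent\textbf{Case 1:} Agent $1$ is satiated.
By Lemma~\ref{lem:agent1}(a), we have $\lambda\ge M$.
Since $\bP$ does not dominate $\bA$, equations \eqref{eq:P} and \eqref{eq:gap} give
\begin{equation}\label{eq:case1}
v_2(A_2)\ge(\gamma+1)(M-2k)=L(M)-2k.
\end{equation}
In particular, $\mu\ge M-2k$, which excludes (ii).

Suppose that (i) holds.
Then $\lambda=M$, $\mu=M-2k$, and $a\notin A_1$.
Agent $1$ reaches her cap with only $M$ ordinary goods, so all of them belong to $Y$.
After any $k$ goods are removed from $A_1$, agent $2$ still values it at $(\gamma+1)(M-k)$ or more.
This exceeds $(\gamma+1)\mu\ge v_2(A_2)$, contradicting EF$k$.

Suppose that (iii) holds.
If $\rho\ge 1$, then \eqref{eq:iii} gives $v_2(A_2)\le L(M)-(\gamma-4)$.
If $\rho=0$, then $A_1\cap Y=\emptyset$, and \eqref{eq:w1} gives $M(M+1)\le w_1(A_1)\le\lambda M+M-1$.
Hence $\lambda\ge M+1$, and \eqref{eq:iii} gives $v_2(A_2)\le L(M)-\gamma$.
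Since $\gamma-4>2k$, both bounds contradict \eqref{eq:case1}.

\medskip
\noindent\textbf{Case 2:} Agent $1$ is not satiated.
Let
\[
j=\max\{s,\ \lfloor v_1(A_1)/M\rfloor\}.
\]
Then $s\le j\le M$.
As all weights are integers, $v_1(A_1)\le(j+1)M-1=v_1(T^j_1)$.
Since $\bT^j$ does not dominate $\bA$, equation \eqref{eq:T} gives
\begin{equation}\label{eq:case2}
v_2(A_2)\ge L(j).
\end{equation}
Any $j+1$ ordinary goods are worth at least $(j+1)M$ to agent $1$, because $(j+1)M\le c_1$.
This is more than $v_1(A_1)$, so EF$k$ implies
\begin{equation}\label{eq:mu}
\mu\le j+k.
\end{equation}

Suppose first that $j+\mu\le 2M-2k$.
Together with \eqref{eq:mu}, this gives $\mu<M$.
Therefore
\[
L(j)\ge\gamma(\mu+4k)+8R=\gamma\mu+M>(\gamma+1)\mu\ge v_2(A_2),
\]
contradicting \eqref{eq:case2}.

It remains to consider $j+\mu>2M-2k$.
If $j=s$, then \eqref{eq:mu} would give $j+\mu\le 10R+5k\le 2M-2k$.
Hence $j=\lfloor v_1(A_1)/M\rfloor$.
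By Lemma~\ref{lem:agent1}(b), we have $j\le\lambda+1$, and $j=\lambda$ if $a\notin A_1$.
This excludes (i) and (ii), so (iii) holds.
Consider the number $\delta=2M+2k-j-\mu$.
By (iii) and $j\le\lambda+1$, we have $\delta\ge\rho-1$.
By \eqref{eq:mu} and $j\le M$, we have $\delta\ge k\ge 1$.
Thus $\rho\le\delta+1\le 2\delta$, and
\[
v_2(A_2)\le\gamma\mu+8R+4\rho=L(j)-\gamma\delta+4\rho\le L(j)-(\gamma-8)\delta<L(j).
\]
This again contradicts \eqref{eq:case2}.

\medskip
Hence $\cI_k$ has no EF$k$ and Pareto optimal allocation.
For $n>5$, add $n-5$ agents whose weights are all zero.
If the enlarged instance had such an allocation, then regarding the goods of the new agents as unallocated would give one for $\cI_k$.
\end{proof}

The theorem remains true if all agents must have the same cap.
Indeed, we may replace $c_2$ by a large finite number and then divide the weights and the cap of each agent $i$ by $c_i$.
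Neither EF$k$ nor Pareto optimality is affected.

\section{Computational Results}
Since a desired allocation need not exist, we ask how hard it is to recognize the instances that have one.
We then return to two agents, where existence is guaranteed.

\subsection{Computational hardness}
In $\bT^M$, agent $1$ misses her cap by a single unit.
We let an instance of PARTITION decide whether she can obtain that unit at no cost to agent $2$.

\begin{theorem}\label{thm:hard}
Fix $k\ge 1$.
For six agents, it is NP-hard to distinguish instances that have an envy-free and Pareto optimal allocation from instances that have no EF$k$ and Pareto optimal allocation.
\end{theorem}
\begin{proof}
In PARTITION, we are given positive integers $p_1,\dots,p_\ell$ with sum $2\sigma$ and must decide whether some of them sum to $\sigma$.
This problem is NP-complete~\cite{GJ1979}.

Let $\kappa=k+1$.
We start from $\cI_\kappa$, and all notation of Section~\ref{subsec:instance} now refers to this instance.
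Add \emph{new} goods $o_1,\dots,o_\ell$ and an agent $6$, with
\begin{itemize}
\item $w_1(o_t)=p_t/\sigma$ and $w_6(o_t)=p_t$ for $t=1,\dots,\ell$,
\item $w_6(e)=\sigma$ for every ordinary good $e$, and $c_6=\sigma$.
\end{itemize}
All other added weights are zero.
The new goods have total weight $2$ for agent $1$.

\paragraph{Yes-instances.}
Extend $\bT^M$ by splitting the new goods between agents $1$ and $6$ into two parts of equal sum.
Every agent other than agent $2$ is satiated and holds at most $5R+\kappa\le M-2\kappa$ ordinary goods.
Agent $2$ has utility $L(M)>(\gamma+1)(M-2\kappa)$.
Hence the allocation is envy-free.

A dominating allocation would have to satiate agents $1,3,4,5$ and give agent $2$ more than $L(M)$.
Consider its restriction to the agents and goods of $\cI_\kappa$.
Agents $3,4,5$ remain satiated, and agent $1$ keeps weight at least $c_1-2$.
Thus $\lambda\ge M$ by Lemma~\ref{lem:agent1}(a).
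By Lemma~\ref{lem:cases} and \eqref{eq:iii}, the utility of agent $2$ is at most $\max\{(\gamma+1)(M-2\kappa),L(M)\}=L(M)$.
Therefore no dominating allocation exists.

\paragraph{No-instances.}
Assume that $\bA$ is EF$k$ and Pareto optimal.
All ordinary goods are allocated, and agent $6$ holds at most one of them, since a second one could be passed to agent $2$.
We define an allocation $\bA'$ as follows.
\begin{itemize}
\item If agent $6$ holds no ordinary good, let $\bA'=\bA$.
Some other agent holds more than $k$ ordinary goods, so EF$k$ implies that agent $6$ is satiated.
\item If agent $6$ holds one ordinary good, obtain $\bA'$ by moving it to agent $1$ and giving all new goods to agent $6$.
Agent $6$ stays satiated, and nobody loses because $M>2$.
\end{itemize}
In both cases, $\bA'$ is Pareto optimal, the EF$\kappa$ condition holds among agents $1,\dots,5$, and agent $6$ is satiated by new goods alone.
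As no subset sums to $\sigma$, her new goods sum to more than $\sigma$.
Hence the new goods of agent $1$ have weight $\varepsilon<1$ for her.

Let $\bB$ be the restriction of $\bA'$ to the agents and goods of $\cI_\kappa$.
Agents $2,\dots,5$ have the same utilities in $\bB$ as in $\bA'$.
For agent $1$, we have $v_1(A'_1)=\min\{v_1(B_1)+\varepsilon,c_1\}$, and hence $v_1(B_1)=\lfloor v_1(A'_1)\rfloor$.
All values in $\cI_\kappa$ are integers, so $\bB$ is EF$\kappa$.

By the proof of Theorem~\ref{thm:main}, some allocation $\bB'$ of $\cI_\kappa$ dominates $\bB$.
Extend $\bB'$ by distributing the new goods as in $\bA'$.
Agent $6$ is satiated, and the map $u\mapsto\min\{u+\varepsilon,c_1\}$ is strictly increasing on $\{0,1,\dots,c_1\}$.
The extension therefore dominates $\bA'$, a contradiction.
\end{proof}

\subsection{A pseudo-polynomial-time algorithm for two agents}
Theorem~\ref{thm:two} holds for every frontier list, so an algorithm need not take care in choosing among allocations with the same utilities.

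\begin{theorem}\label{thm:alg}
For two agents with integer weights, an EF1 and Pareto optimal allocation can be found in pseudo-polynomial time.
\end{theorem}
\begin{proof}
Process the goods one at a time, trying both agents for each good.
For every attainable pair $(w_1(A_1),w_2(A_2))$, keep a single allocation of the goods processed so far.
At most $(w_1(E)+1)(w_2(E)+1)$ allocations are kept at any time.
At the end, apply the caps and keep one allocation for each undominated utility vector.
The result is a frontier list.
By Theorem~\ref{thm:two}, testing its members one by one finds an EF1 allocation.
\end{proof}

Theorems~\ref{thm:two} and~\ref{thm:main} show that the smallest number of budget-additive agents for which EF1 and Pareto optimality can conflict is three, four, or five.
Determining this number remains open.

\begin{thebibliography}{99}

\bibitem{BKV2018}
S.~Barman, S.~K. Krishnamurthy, and R.~Vaish.
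Finding fair and efficient allocations.
In \emph{Proceedings of EC}, 2018.

\bibitem{BS2024}
S.~Barman and M.~Suzuki.
Compatibility of fairness and Nash welfare under subadditive valuations.
arXiv:2407.12461, 2024.

\bibitem{BGHM2019}
X.~Bei, J.~Garg, M.~Hoefer, and K.~Mehlhorn.
Earning and utility limits in Fisher markets.
\emph{ACM Transactions on Economics and Computation}, 7(2), 2019.

\bibitem{BCIZ2021}
N.~Benabbou, M.~Chakraborty, A.~Igarashi, and Y.~Zick.
Finding fair and efficient allocations for matroid rank valuations.
\emph{ACM Transactions on Economics and Computation}, 9(4), 2021.

\bibitem{BCFF2022}
B.~Berger, A.~Cohen, M.~Feldman, and A.~Fiat.
Almost full EFX exists for four agents.
In \emph{Proceedings of AAAI}, 2022.

\bibitem{Budish2011}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

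\bibitem{CKMPSW2019}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem{CN2026}
H.~Chandramouleeswaran and P.~Nimbhorkar.
Approximate envy-freeness and Pareto optimality beyond additivity.
arXiv:2607.18220, 2026.

\bibitem{CCGGHM2022}
B.~R. Chaudhury, Y.~K. Cheung, J.~Garg, N.~Garg, M.~Hoefer, and K.~Mehlhorn.
Fair division of indivisible goods for a class of concave valuations.
\emph{Journal of Artificial Intelligence Research}, 74, 2022.

\bibitem{CSV2026}
B.~Cookson, N.~Shah, and P.~Verma.
Fair and efficient balanced allocations for additive valuations.
arXiv:2608.06325, 2026.

\bibitem{GJ1979}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem{GHM2018}
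J.~Garg, M.~Hoefer, and K.~Mehlhorn.
Approximating the Nash social welfare with budget-additive valuations.
In \emph{Proceedings of SODA}, 2018.

\bibitem{LLN2006}
B.~Lehmann, D.~Lehmann, and N.~Nisan.
Combinatorial auctions with decreasing marginal utilities.
\emph{Games and Economic Behavior}, 55(2), 2006.

\bibitem{LMMS2004}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of EC}, 2004.

\bibitem{MS2026}
S.~Mackenzie and M.~Suzuki.
When one good is not enough: EF1 and Pareto optimality are not compatible for submodular valuations.
arXiv:2607.17811, 2026.

\bibitem{PR2020}
B.~Plaut and T.~Roughgarden.
Almost envy-freeness with general valuations.
\emph{SIAM Journal on Discrete Mathematics}, 34(2), 2020.

\end{thebibliography}

\end{document}
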